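\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26truemm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Folding of Newton-Okounkov polytopes by averaging]{Folding of Newton-Okounkov polytopes of Schubert varieties by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

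\begin{document}
\begin{abstract}
A theorem of Fujita says that the string polytopes and the Nakashima-Zelevinsky polytopes of a fixed point Lie subalgebra, regarded as Newton-Okounkov polytopes of Schubert varieties, are linear images of those of the ambient simply-laced Lie algebra. We give a short proof that is uniform in the type. The diagram automorphism preserves the larger polytope, so averaging replaces its projection by its fixed slice, and the slice is computed by the tensor product rule for crystals. Neither the positivity of canonical bases nor an auxiliary Lie algebra is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give a simple proof of Fujita's folding theorem \cite{Fuj1} for Newton-Okounkov polytopes of Schubert varieties. Newton-Okounkov bodies go back to Okounkov \cite{Oko}, and their general theory is due to Kaveh-Khovanskii \cite{KK} and Lazarsfeld-Musta\c{t}\u{a} \cite{LM}. On a Schubert variety, a reduced word gives two highest term valuations. Kaveh \cite{Kav} showed that the first yields Littelmann's string polytope \cite{Lit}, and Fujita-Naito \cite{FN} showed that the second yields the Nakashima-Zelevinsky polytope (cf.\ \cite{NZ}). The folding theorem compares these polytopes for different Dynkin types. Cho-Fujita-Lee \cite{CFL} later used this comparison to describe the string cones of types $B$ and $C$.

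In order to state it, let $\g$ be a simply-laced simple Lie algebra with Cartan subalgebra $\mathfrak{t}$, simple roots $\alpha_i$, and Chevalley generators $E_i, F_i, h_i$, $i \in I$. Let $\omega \colon I \to I$ be an automorphism of the Dynkin diagram such that
\begin{enumerate}
\item[(O)] $\langle \alpha_{j'}, h_j \rangle = 0$ whenever $j$ and $j'$ are distinct elements of one $\omega$-orbit.
\end{enumerate}
It acts on $\g$ by permuting the generators, and on $\mathfrak{t}^\ast$ by $\omega^\ast(\mu) \coloneqq \mu \circ \omega^{-1}$. Choose a set $\breve{I} \subset I$ of orbit representatives, and write $O(i)$ for the orbit of $i$ and $m_i$ for its cardinality. The fixed point Lie subalgebra $\g^\omega$ is simple, and its Chevalley generators and simple roots are
\[E'_i \coloneqq \sum_{j \in O(i)} E_j,\quad F'_i \coloneqq \sum_{j \in O(i)} F_j,\quad h'_i \coloneqq \sum_{j \in O(i)} h_j,\quad \alpha'_i \coloneqq \frac{1}{m_i}\sum_{j \in O(i)} \alpha_j \qquad (i \in \breve{I});\]
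see \cite[Proposition 8.3]{Kac}. Its Weyl group $\breve{W}$ embeds into that of $\g$ by $\Theta(s_i) \coloneqq \prod_{j \in O(i)} s_j$. From a reduced word $\bi = (i_1, \ldots, i_r)$ for $w \in \breve{W}$, we get a reduced word $\Theta(\bi)$ for $\Theta(w)$ by replacing each $i_k$ with the block $(i_k, \omega(i_k), \ldots, \omega^{m_{i_k}-1}(i_k))$. We label the positions of $\Theta(\bi)$ by
\[J \coloneqq \{(k, j) \mid 1 \le k \le r,\ j \in O(i_k)\},\]
where $(k, j)$ is the position of the letter $j$ in the $k$-th block. Define linear maps $\Omega_\bi \colon \R^J \to \R^r$ and $\iota_\bi \colon \R^r \to \R^J$ by
\[\Omega_\bi(y)_k \coloneqq \sum_{j \in O(i_k)} y_{k, j}, \qquad \iota_\bi(x)_{k, j} \coloneqq \frac{x_k}{m_{i_k}},\]
so that $\Omega_\bi \circ \iota_\bi = \mathrm{id}$. Finally, let $\lambda$ be a dominant integral weight for $\g$ with $\omega^\ast(\lambda) = \lambda$, and $\hat{\lambda}$ its restriction to $\mathfrak{t} \cap \g^\omega$. In the theorem below, $X(w)$ and $X(\Theta(w))$ are Schubert varieties for $\g^\omega$ and $\g$, respectively; the remaining notation is explained in Section 2.

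\begin{theor}[{Fujita \cite{Fuj1}}]
For all $w$, $\bi$, and $\lambda$ as above,
\begin{align*}
\Omega_\bi(\Delta(X(\Theta(w)), \LL_\lambda, v_{\Theta(\bi)}, \tau_\lambda)) &= \Delta(X(w), \LL_{\hat{\lambda}}, v_\bi, \tau_{\hat{\lambda}}),\\
\Omega_\bi(\Delta(X(\Theta(w)), \LL_\lambda, \tilde{v}_{\Theta(\bi)}, \tau_\lambda)) &= \Delta(X(w), \LL_{\hat{\lambda}}, \tilde{v}_\bi, \tau_{\hat{\lambda}}).
\end{align*}
\end{theor}

In \cite{Fuj1}, the inclusion $\subset$ is obtained by restricting sections from $X(\Theta(w))$ to $X(w)$. The highest terms of the restrictions are controlled by a double induction, which rests on Lusztig's positivity theorem \cite{Lus} for the canonical basis. The inclusion $\supset$ uses the results of Naito-Sagaki on crystal bases of orbit Lie algebras (see \cite{NS}), together with a second folded pair $(\g', \omega')$ found from the classification.

Our proof does not restrict any sections. Let $\omega$ act on $\R^J$ by permuting each block cyclically. Then $\iota_\bi \circ \Omega_\bi$ is the averaging operator for this action. The polytope for $\g$ is convex, and we will see that it is $\omega$-stable. Hence it has the same image under $\Omega_\bi$ as its fixed slice. On that slice, the conditions defining the polytope for $\g$ become those defining the polytope for $\g^\omega$. This gives both inclusions, for both valuations, at the same time. The results we quote are Kashiwara's basic facts on $\B(\infty)$ (Proposition \ref{p:Kashiwara}) and the theorems of Kaveh and Fujita-Naito (Proposition \ref{p:values}). They concern a single Lie algebra with no automorphism, and \cite{Fuj1} starts from them as well.

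Section 2 collects these quoted results. In Section 3, we rewrite them as piecewise-linear conditions. Section 4 contains the proof of the Theorem, and Section 5 explains how its steps are related to earlier work.

\section{Crystal bases and Newton-Okounkov polytopes}

In this section and the next, $G$ is any connected, simply-connected simple algebraic group over $\C$, with Borel subgroup $B$, Weyl group $W$, simple roots $\alpha_i$, and Chevalley generators $E_i, F_i, h_i$, $i \in I$. We fix a dominant integral weight $\lambda$ and a reduced word $\bi = (i_1, \ldots, i_r)$ for $w \in W$.

Let $\B(\infty)$ and $\B(\lambda)$ be Kashiwara's crystal bases, with highest elements $b_\infty$ and $b_\lambda$. We write $\tilde{e}_i^{\max} b \coloneqq \tilde{e}_i^{\varepsilon_i(b)} b$ when $\varepsilon_i(b) \ge 0$. The elementary crystal $\B_i = \{(n)_i \mid n \in \Z\}$ has $\wt((n)_i) = -n\alpha_i$, $\varepsilon_i((n)_i) = n$, and $\tilde{e}_i (n)_i = (n-1)_i$, while $\varepsilon_j = -\infty$ on $\B_i$ for $j \neq i$. The tensor product rule says that
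\begin{equation}\label{e:tensor}
\varepsilon_i(b \otimes b') = \max\{\varepsilon_i(b),\ \varepsilon_i(b') - \langle \wt(b), h_i \rangle\},
\end{equation}
and that $\tilde{e}_i$ acts on $b'$ if the second entry is strictly larger than the first, and on $b$ otherwise. For $x \in \Z^r$, we set
\[[x] \coloneqq b_\infty \otimes (x_1)_{i_1} \otimes \cdots \otimes (x_r)_{i_r}.\]

\begin{prop}[{\cite[Theorem 5]{Kas1} and \cite[Theorem 2.2.1, Propositions 3.2.5 and 3.3.1]{Kas2}}]\label{p:Kashiwara}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] The set $\B_w(\infty) \coloneqq \{\tilde{f}_{i_1}^{a_1} \cdots \tilde{f}_{i_r}^{a_r} b_\infty \mid a \in \Z_{\ge 0}^r\}$ depends only on $w$, and $\B_w(\infty) \cup \{0\}$ is stable under every $\tilde{e}_i$.
\item[{\rm (2)}] There is an injection $\kappa \colon \B(\infty) \to \B(\infty) \otimes \B_{i_1} \otimes \cdots \otimes \B_{i_r}$ that sends $b_\infty$ to $[0]$, preserves every $\varepsilon_i$, and commutes with every $\tilde{e}_i$ and $\tilde{f}_i$. It maps $\B_w(\infty)$ into $\{[x] \mid x \in \Z^r\}$.
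\item[{\rm (3)}] There is a map $\pi_\lambda \colon \B(\infty) \to \B(\lambda) \cup \{0\}$ that sends $b_\infty$ to $b_\lambda$, commutes with every $\tilde{f}_i$, and satisfies $\varepsilon_i(\pi_\lambda(b)) = \varepsilon_i(b)$ whenever $\pi_\lambda(b) \neq 0$.
\end{enumerate}
\end{prop}

\begin{defi}\label{d:parametrizations}
For $b \in \B_w(\infty)$, put $b_0 \coloneqq b$, and then $a_k \coloneqq \varepsilon_{i_k}(b_{k-1})$ and $b_k \coloneqq \tilde{e}_{i_k}^{\max} b_{k-1}$ for $1 \le k \le r$. The \emph{string parametrization} of $b$ is $\Phi_\bi(b) \coloneqq (a_1, \ldots, a_r)$. The \emph{Kashiwara embedding} $\Psi_\bi$ is defined by $\kappa(b) = [\Psi_\bi(b)]$. We also set $\widetilde{\B}_w(\lambda) \coloneqq \{b \in \B_w(\infty) \mid \pi_\lambda(b) \neq 0\}$.
\end{defi}

By Proposition \ref{p:Kashiwara} (1) and induction on $k$, we have $b_k \in \B_{s_{i_{k+1}} \cdots s_{i_r}}(\infty)$. Thus $b_r = b_\infty$ and $b = \tilde{f}_{i_1}^{a_1} \cdots \tilde{f}_{i_r}^{a_r} b_\infty$. In particular, $\Phi_\bi$ is injective. So is $\Psi_\bi$, because $\kappa$ is.

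Let $X(w) \subset G/B$ be the Schubert variety, and $\LL_\lambda$ the line bundle on $G/B$ whose space of sections is dual to the irreducible module of highest weight $\lambda$. Let $\tau_\lambda$ be the restriction to $X(w)$ of a lowest weight section; up to a scalar, $\tau_\lambda^n = \tau_{n\lambda}$. The birational morphism
\[\C^r \to X(w),\quad (t_1, \ldots, t_r) \mapsto \exp(t_1 F_{i_1}) \cdots \exp(t_r F_{i_r}) \bmod B,\]
gives $\C(X(w)) = \C(t_1, \ldots, t_r)$. The valuation $v_\bi$ (resp., $\tilde{v}_\bi$) on this field sends a nonzero polynomial to minus the exponent of its highest term in the lexicographic order with $t_1 > \cdots > t_r$ (resp., $t_r > \cdots > t_1$).

\begin{defi}
For $v \in \{v_\bi, \tilde{v}_\bi\}$, set
\[D(\lambda, v) \coloneqq \{-\tfrac{1}{n}\, v(\xi/\tau_\lambda^n) \mid n \in \Z_{>0},\ 0 \neq \xi \in H^0(X(w), \LL_\lambda^{\otimes n})\} \subset \Q^r.\]
The \emph{Newton-Okounkov polytope} $\Delta(X(w), \LL_\lambda, v, \tau_\lambda)$ is the closure of $-D(\lambda, v)$ in $\R^r$. Equivalently, it is the slice at height $1$ of the closed cone over the semigroup of all pairs $(n, v(\xi/\tau_\lambda^n))$.
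\end{defi}

\begin{lem}\label{l:mean}
The arithmetic mean of finitely many points of $D(\lambda, v)$ lies in $D(\lambda, v)$.
\end{lem}

\begin{proof}
After raising sections to suitable powers, we may assume that the points come from sections with the same $n$. The product of these sections gives the mean.
\end{proof}

\begin{prop}[{\cite[Theorem 4.1 and Remark 4.6]{Kav} and \cite[Sect.\ 4]{FN}}]\label{p:values}
As $\xi$ runs over the nonzero elements of $H^0(X(w), \LL_\lambda)$, the vector $-v_\bi(\xi/\tau_\lambda)$ runs over $\Phi_\bi(\widetilde{\B}_w(\lambda))$, and the vector $-\tilde{v}_\bi(\xi/\tau_\lambda)$ runs over $\Psi_\bi(\widetilde{\B}_w(\lambda))$.
\end{prop}

The cited papers compute the values on the upper global basis. Since these values are pairwise distinct, no others occur. Our conventions are those of \cite{Fuj1}; in \cite{FN}, reduced words are numbered from the right, and the names of the two valuations are exchanged.

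\section{Piecewise-linear description of the parametrizations}

In this section, we describe the two sets $D(\lambda, v)$ by one system of conditions. For $x \in \Q^r$ and $1 \le k \le r$, put
\[\sigma_k(x) \coloneqq x_k + \Big\langle \sum_{p < k} x_p \alpha_{i_p},\ h_{i_k} \Big\rangle.\]
Given $i \in I$, let $k_1 < \cdots < k_s$ be the positions of the letter $i$ in $\bi$, and write $\sigma^{(i)}(x) \coloneqq (\sigma_{k_1}(x), \ldots, \sigma_{k_s}(x))$. Form the running maxima $M_0 \coloneqq 0$ and $M_u \coloneqq \max\{M_{u-1}, \sigma_{k_u}(x)\}$, and set
\[\varepsilon_i(x) \coloneqq M_s, \qquad \E_i x \coloneqq x - \sum_{u=1}^s (M_u - M_{u-1})\, \mathbf{e}_{k_u},\]
where $\mathbf{e}_k$ is the $k$-th unit vector. We will use the following evident property.
\begin{enumerate}
\item[(H)] The numbers $M_u$ depend only on the sequence $\sigma^{(i)}(x)$, and they are multiplied by $c > 0$ when this sequence is.
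\end{enumerate}

\begin{defi}
Let $\Gamma_\bi(\lambda)$ be the set of pairs $(a, x) \in \Q^r \times \Q^r$ such that
\begin{enumerate}
\item[${\rm (A)}_1$] $a_k = \varepsilon_{i_k}(\E_{i_{k-1}} \cdots \E_{i_1} x)$ for $1 \le k \le r$,
\item[${\rm (A)}_2$] $\E_{i_r} \cdots \E_{i_1} x = 0$,
\item[${\rm (A)}_3$] $a_k \le \langle \lambda - \sum_{p > k} a_p \alpha_{i_p},\ h_{i_k} \rangle$ for $1 \le k \le r$.
\end{enumerate}
\end{defi}

\begin{lem}\label{l:integer}
The integer points of $\Gamma_\bi(\lambda)$ are exactly the pairs $(\Phi_\bi(b), \Psi_\bi(b))$ with $b \in \widetilde{\B}_w(\lambda)$.
\end{lem}

\begin{proof}
If we apply $\tilde{e}_i$ repeatedly to a tensor $b \otimes b'$ with $\varepsilon_i(b) \ge 0$, it first acts $d \coloneqq \varepsilon_i(b \otimes b') - \varepsilon_i(b)$ times on $b'$. From then on it acts on $b$, since each such step lowers the first entry in \eqref{e:tensor} by $1$ and the second by $2$. Hence $\tilde{e}_i^{\max}(b \otimes b') = \tilde{e}_i^{\max} b \otimes \tilde{e}_i^d b'$. Using this and \eqref{e:tensor}, and adding one factor at a time, we obtain
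\begin{equation}\label{e:max}
\varepsilon_i([x]) = \varepsilon_i(x) \quad\text{and}\quad \tilde{e}_i^{\max}[x] = [\E_i x] \qquad (x \in \Z^r).
\end{equation}

For $b \in \B_w(\infty)$, it follows from \eqref{e:max} and $b_r = b_\infty$ that $(\Phi_\bi(b), \Psi_\bi(b))$ satisfies ${\rm (A)}_1$ and ${\rm (A)}_2$. Conversely, if an integer point $(a, x)$ satisfies these two conditions, then \eqref{e:max} gives
\[[x] = \tilde{f}_{i_1}^{a_1} \cdots \tilde{f}_{i_r}^{a_r}[0] = \kappa(b), \quad\text{where } b \coloneqq \tilde{f}_{i_1}^{a_1} \cdots \tilde{f}_{i_r}^{a_r} b_\infty \in \B_w(\infty).\]
So $x = \Psi_\bi(b)$, and then $a = \Phi_\bi(b)$ by ${\rm (A)}_1$.

It remains to see that $\pi_\lambda(b) \neq 0$ if and only if $a = \Phi_\bi(b)$ satisfies ${\rm (A)}_3$. In the notation of Definition \ref{d:parametrizations}, we have $\pi_\lambda(b_r) = b_\lambda$ and $\pi_\lambda(b_{k-1}) = \tilde{f}_{i_k}^{a_k} \pi_\lambda(b_k)$. If $\pi_\lambda(b_k) \neq 0$, then it is the top of an $i_k$-string in $\B(\lambda)$, and its weight is $\lambda - \sum_{p > k} a_p \alpha_{i_p}$. In that case, $\pi_\lambda(b_{k-1}) \neq 0$ is equivalent to the $k$-th inequality in ${\rm (A)}_3$. Descending induction on $k$ finishes the proof.
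\end{proof}

\begin{cor}\label{c:projections}
The projections $(a, x) \mapsto a$ and $(a, x) \mapsto x$ map $\Gamma_\bi(\lambda)$ bijectively onto $D(\lambda, v_\bi)$ and $D(\lambda, \tilde{v}_\bi)$, respectively.
\end{cor}

\begin{proof}
By (H), we have $n\Gamma_\bi(\lambda) = \Gamma_\bi(n\lambda)$ for $n \in \Z_{>0}$. Clearing denominators, we deduce from Lemma \ref{l:integer} that
\[\Gamma_\bi(\lambda) = \bigcup_{n > 0} \{\tfrac{1}{n}(\Phi_\bi(b), \Psi_\bi(b)) \mid b \in \widetilde{\B}_w(n\lambda)\},\]
and that any two points of $\Gamma_\bi(\lambda)$ occur for a common $n$. The projections are therefore injective because $\Phi_\bi$ and $\Psi_\bi$ are. Their images are given by Proposition \ref{p:values}, applied to the weights $n\lambda$.
\end{proof}

\section{Fixed point Lie subalgebras and averaging}

In this section, we return to the setting of the Introduction, and apply Section 3 to both $(\g, \Theta(\bi), \lambda)$ and $(\g^\omega, \bi, \hat{\lambda})$. Let $\omega$ act on $\R^J$ by $(\omega y)_{k, \omega(j)} \coloneqq y_{k, j}$. If $L$ denotes the order of $\omega$, then
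\begin{equation}\label{e:average}
\iota_\bi(\Omega_\bi(y)) = \frac{1}{L}(y + \omega y + \cdots + \omega^{L-1} y).
\end{equation}
The maps $\omega$, $\iota_\bi$, and $\Omega_\bi$ act on pairs componentwise.

\begin{lem}\label{l:folding}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] The set $\Gamma_{\Theta(\bi)}(\lambda)$ is stable under $\omega$.
\item[{\rm (2)}] A point $z \in \Q^r \times \Q^r$ lies in $\Gamma_\bi(\hat{\lambda})$ if and only if $\iota_\bi(z)$ lies in $\Gamma_{\Theta(\bi)}(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y \in \Q^J$, put $\beta_p(y) \coloneqq \sum_{j \in O(i_p)} y_{p, j} \alpha_j$. By (O), we have
\[\sigma_{k, j}(y) = y_{k, j} + \Big\langle \sum_{p < k} \beta_p(y),\ h_j \Big\rangle.\]
Let $j \neq j'$ lie in one orbit $O$. The operator $\E_{j'}$ changes only the coordinates with letter $j'$, and by (O) these do not enter $\sigma^{(j)}$. Hence $\varepsilon_j \circ \E_{j'} = \varepsilon_j$, and the product $\E_O$ of the $\E_j$, $j \in O$, taken in any order, is given by $\E_O y = y - \sum_{j \in O}(y - \E_j y)$. The three conditions for $(a, y) \in \Gamma_{\Theta(\bi)}(\lambda)$ can thus be written block by block:
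\begin{equation}\label{e:blocks}
\begin{gathered}
a_{k, j} = \varepsilon_j(\E_{O(i_{k-1})} \cdots \E_{O(i_1)} y), \qquad \E_{O(i_r)} \cdots \E_{O(i_1)} y = 0,\\
a_{k, j} \le \Big\langle \lambda - \sum_{p > k} \beta_p(a),\ h_j \Big\rangle \qquad ((k, j) \in J).
\end{gathered}
\end{equation}

(1) We have $\beta_p(\omega y) = \omega^\ast(\beta_p(y))$, and $\langle \omega^\ast(\mu), h_{\omega(j)} \rangle = \langle \mu, h_j \rangle$ for all $\mu \in \mathfrak{t}^\ast$. Therefore $\sigma^{(\omega(j))}(\omega y) = \sigma^{(j)}(y)$, and (H) gives
\[\varepsilon_{\omega(j)}(\omega y) = \varepsilon_j(y), \qquad \E_O(\omega y) = \omega(\E_O y).\]
Since $\omega^\ast(\lambda) = \lambda$, the action of $\omega$ only permutes the conditions \eqref{e:blocks}.

(2) Let $i \in \breve{I}$, $j \in O(i)$, and $x \in \Q^r$. We have $\beta_p(\iota_\bi(x)) = x_p \alpha'_{i_p}$, and $\langle \mu, h_j \rangle = \langle \mu, h'_i \rangle/m_i$ for every $\omega^\ast$-fixed $\mu$, in particular for $\lambda$ and the $\alpha'_{i_p}$. Therefore $\sigma^{(j)}(\iota_\bi(x)) = \sigma^{(i)}(x)/m_i$, and (H) gives
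\[\varepsilon_j(\iota_\bi(x)) = \varepsilon_i(x)/m_i, \qquad \E_{O(i)}(\iota_\bi(x)) = \iota_\bi(\E_i x),\]
where the right-hand sides refer to $\g^\omega$. So the second condition in \eqref{e:blocks} for $\iota_\bi(z)$ is equivalent to ${\rm (A)}_2$ for $z$. The first and third are the $k$-th conditions in ${\rm (A)}_1$ and ${\rm (A)}_3$ for $z$, divided by $m_{i_k}$.
\end{proof}

We can now prove the Theorem in the Introduction, together with a description of the fixed slice.

\begin{thm}\label{t:main}
Let $(v, v')$ be either $(v_{\Theta(\bi)}, v_\bi)$ or $(\tilde{v}_{\Theta(\bi)}, \tilde{v}_\bi)$, and set
\[\Delta \coloneqq \Delta(X(\Theta(w)), \LL_\lambda, v, \tau_\lambda), \qquad \Delta' \coloneqq \Delta(X(w), \LL_{\hat{\lambda}}, v', \tau_{\hat{\lambda}}).\]
Then $\Omega_\bi(\Delta) = \Delta'$ and $\iota_\bi(\Delta') = \{y \in \Delta \mid \omega y = y\}$.
\end{thm}

\begin{proof}
Put $D \coloneqq D(\lambda, v)$ and $D' \coloneqq D(\hat{\lambda}, v')$. Let $\pr$ denote the first projection in the first case, and the second projection in the second case. By Corollary \ref{c:projections}, it gives bijections $\Gamma_{\Theta(\bi)}(\lambda) \to D$ and $\Gamma_\bi(\hat{\lambda}) \to D'$. Lemma \ref{l:folding} then shows that $D$ is $\omega$-stable and that $\iota_\bi(D') \subset D$.

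Take $y \in D$. By \eqref{e:average} and Lemma \ref{l:mean}, the $\omega$-fixed point $\bar{y} \coloneqq \iota_\bi(\Omega_\bi(y))$ also lies in $D$. Let $z$ be the unique point of $\Gamma_{\Theta(\bi)}(\lambda)$ with $\pr(z) = \bar{y}$. By Lemma \ref{l:folding} (1), the point $\omega z$ has the same property, so $\omega z = z$. Hence $z = \iota_\bi(\Omega_\bi(z))$ by \eqref{e:average}, and $\Omega_\bi(z) \in \Gamma_\bi(\hat{\lambda})$ by Lemma \ref{l:folding} (2). Applying $\pr$, we obtain $\Omega_\bi(y) = \Omega_\bi(\bar{y}) \in D'$. Thus $\Omega_\bi(D) \subset D'$.

Changing signs and taking closures, we get $\iota_\bi(\Delta') \subset \Delta$ and $\Omega_\bi(\Delta) \subset \Delta'$. Both assertions follow, since $\Omega_\bi \circ \iota_\bi$ is the identity and $\iota_\bi \circ \Omega_\bi$ is a projection onto the $\omega$-fixed subspace.
\end{proof}

\begin{ex}
Let $\g$ be of type $A_3$, let $\omega$ exchange $1$ and $3$, and take $\bi = (1, 2, 1)$, so that $\Theta(\bi) = (1, 3, 2, 1, 3)$. The string polytopes for this word are computed in \cite[Sect.\ 5]{Fuj1}, so we consider the other valuation. Write $\lambda_i \coloneqq \langle \lambda, h_i \rangle$, and number the coordinates from left to right. Conditions ${\rm (A)}_1$--${\rm (A)}_3$ show that $-\Delta$ is given by
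\[0 \le y_4, y_5 \le \lambda_1, \quad 0 \le y_1, y_2 \le y_3, \quad y_3 \le \lambda_2 + \min\{y_4, y_3 - y_1\} + \min\{y_5, y_3 - y_2\},\]
and that the polytope $-\Delta'$, of type $C_2$, is given by
\[0 \le x_3 \le 2\lambda_1, \quad 0 \le x_1 \le 2x_2, \quad x_2 \le \lambda_2 + \min\{x_3, 2x_2 - x_1\}.\]
The first system is invariant under $y \mapsto (y_2, y_1, y_3, y_5, y_4)$. The substitution $y = (\frac{x_1}{2}, \frac{x_1}{2}, x_2, \frac{x_3}{2}, \frac{x_3}{2})$ turns it into the second.
\end{ex}

\section{Relation with earlier work}

In this section, we record where the ingredients come from. No novelty is claimed for Section 3. The linear forms $\sigma_k$ are those of Nakashima-Zelevinsky \cite{NZ}, and the inequalities ${\rm (A)}_3$ are Littelmann's \cite[Sect.\ 1]{Lit}. The operator $\E_i$ is a discrete form of the Pitman transform used by Biane-Bougerol-O'Connell \cite{BBO}. Related piecewise-linear descriptions appear in \cite{Fuj2, FN}.

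Lemma \ref{l:folding} (2) is a version over $\Q$ of Kashiwara's similarity of crystal bases \cite[Sect.\ 5]{Kas3}, which he also proved using elementary crystals. The map $L \cdot \iota_\bi$ corresponds to the similarity that replaces $\tilde{f}_i$ with $\prod_{j \in O(i)} \tilde{f}_j^{L/m_i}$. Jung \cite{Jun} has recently computed the effect of general similarity maps on string data. For the orbit Lie algebra in place of $\g^\omega$, the description of the polytopes as slices is \cite[Corollary 4.10]{Fuj1}, and the similarity between the two folded types is discussed in \cite[Sect.\ 6]{Fuj1}. None of these results on similarity or folding is assumed above.

Averaging over a finite group is a standard device in convex geometry. What we add is the observation that it applies here, by Lemma \ref{l:folding} (1), and identifies the projection with the slice. This takes the place of \cite[Theorem 5.7]{Fuj1}, the step in the original proof that computes the valuations of restricted basis elements by positivity.

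\begin{thebibliography}{Kas3}
\bibitem[BBO]{BBO} P. Biane, P. Bougerol, and N. O'Connell, Continuous crystal and Duistermaat-Heckman measure for Coxeter groups, Adv. Math. 221 (2009), 1522--1583.
\bibitem[CFL]{CFL} Y. Cho, N. Fujita, and E. Lee, On combinatorics of string polytopes in types $B$ and $C$, arXiv:2306.11242.
\bibitem[Fuj1]{Fuj1} N. Fujita, Folding procedure for Newton-Okounkov polytopes of Schubert varieties, Comm. Algebra 46 (2018); arXiv:1703.03144.
\bibitem[Fuj2]{Fuj2} N. Fujita, Newton-Okounkov bodies for Bott-Samelson varieties and string polytopes for generalized Demazure modules, arXiv:1503.08916.
\bibitem[FN]{FN} N. Fujita and S. Naito, Newton-Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases, Math. Z. 285 (2017), 325--352.
\bibitem[Jun]{Jun} W.-S. Jung, Similarity maps and quantum twists on localized crystals, arXiv:2611.36491.
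\bibitem[Kac]{Kac} V. G. Kac, Infinite-Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.
\bibitem[Kas1]{Kas1} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991), 465--516.
\bibitem[Kas2]{Kas2} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993), 839--858.
\bibitem[Kas3]{Kas3} M. Kashiwara, Similarity of crystal bases, in Lie Algebras and Their Representations, Contemp. Math. 194, Amer. Math. Soc., 1996, 177--186.
\bibitem[Kav]{Kav} K. Kaveh, Crystal bases and Newton-Okounkov bodies, Duke Math. J. 164 (2015), 2461--2506.
\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, Ann. of Math. 176 (2012), 925--978.
\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.
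\bibitem[Lit]{Lit} P. Littelmann, Cones, crystals, and patterns, Transform. Groups 3 (1998), 145--179.
\bibitem[Lus]{Lus} G. Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, J. Amer. Math. Soc. 4 (1991), 365--421.
\bibitem[NS]{NS} S. Naito and D. Sagaki, Crystal bases and diagram automorphisms, in Representation Theory of Algebraic Groups and Quantum Groups, Adv. Stud. Pure Math. 40, Math. Soc. Japan, 2004, 321--341.
\bibitem[NZ]{NZ} T. Nakashima and A. Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac-Moody algebras, Adv. Math. 131 (1997), 253--278.
\bibitem[Oko]{Oko} A. Okounkov, Brunn-Minkowski inequality for multiplicities, Invent. Math. 125 (1996), 405--411.
\end{thebibliography}

\end{document}
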